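# Optimal swap acceleration of relaxation in multi-component dissipative Rydberg gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a two-component Rydberg chain have shown that excitation swaps can shorten persistence times by four orders of magnitude. We determine analytically how much swaps shorten the relaxation time, defined as the inverse spectral gap of the effective master equation. Consider a chain of $N$ atoms with $p$ Rydberg levels, swap strength $U$, and intra- and inter-level interaction parameters $R$ and $R_c$. We prove that its relaxation time is, up to constant factors, $1+R_c^{12}+R^{12}[(1+U)^{-1}+p^{-12}+N^{-1}]$. In dimensions $d=1,2,3$ the largest possible acceleration is of order $p^{12/d}$. It is therefore bounded for a fixed number of components and grows without limit as components are added. For long two-component chains it lies between $10^6$ and $10^{11}$. We also show that at weak decay the entropy production stays strictly below its previously proposed fast-swap limit.

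## I. Introduction

Monte Carlo moves that exchange particles of different sizes can equilibrate supercooled liquids far beyond the reach of ordinary dynamics [1,2]. The gain depends strongly on the composition of the mixture. It has been studied with mode-coupling theory [3] and with a kinetically constrained model in which a local softness is swapped [4].

Strongly dephased Rydberg gases obey kinetically constrained rate equations [5,6], and their slow dynamics remains under active study [7,8]. Gutiérrez, Garrahan and Lesanovsky [9] showed that exchange interactions add physical swaps to these equations. Their simulations of a two-component chain of 50 atoms gave persistence times reduced by up to four orders of magnitude. They anticipated larger gains from stronger constraints or faster swaps, and proposed a limiting value for the entropy production. We know of no later work that determines the size of this acceleration or shows that it extends to the slowest mode of a large system.

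In this paper we settle both questions for the rate equation of Ref. [9], keeping the full van der Waals tails. We obtain the order of the relaxation time of a chain for all parameter values, and the optimal acceleration in one, two and three dimensions. The proof combines canonical paths [10] with a weighted variant of the constrained Poincaré inequality of Martinelli and Toninelli [11]. We then relate the relaxation time to the entropy production.

## II. Multi-component Rydberg gas with swaps

### A. Model and transition rates

We consider $N=L^d$ atoms on a periodic hypercubic lattice, with $L\ge3$, $d\le3$ and minimal-image distances $r_{kl}$. Atom $k$ is in state $\sigma_k\in\{0,1,\dots,p\}$, where $0$ is the ground state and $p\ge2$. The indicator of $\sigma_k=s$ is $n_s^{(k)}$. We write $V=R^6$, $W=R_c^6$ and $\rho=1/(p+1)$. For each Rydberg level $s$ we define

$$
g_s^{(k)}=\sum_{m\ne k}\frac{n_s^{(m)}}{r_{km}^6},\qquad h_s^{(k)}=Vg_s^{(k)}+W\sum_{s'\ne 0,s}g_{s'}^{(k)}.
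$$

These fields satisfy $\sum_{s\ge1}g_s^{(k)}\le\zeta:=\sum_{x\in\mathbb Z^d\setminus\{0\}}|x|^{-6}$.

The effective dynamics of Ref. [9] has three processes.

(i) The transitions $0\leftrightarrow s$ at site $k$ have rate

$$
\Gamma_s^{(k)}=\frac1{1+(h_s^{(k)})^2}.\tag{1}
$$

(ii) Atoms $k,l$ in different Rydberg levels $s,s'$ swap their states with rate

$$
\Upsilon^{(kl)}=\frac{U\,r_{kl}^{-2\beta}}{1+\Delta^2/16},\qquad 
\Delta=(V-W)\sum_{m\ne k,l}\big(n_{s'}^{(m)}-n_s^{(m)}\big)\big(r_{km}^{-6}-r_{lm}^{-6}\big).\tag{2}
$$

We allow any $\beta>d/2$, which includes dipolar ($\beta=3$) and van der Waals ($\beta=6$) exchange.

(iii) Excitations decay with rate $\kappa$. We set $\kappa=0$ until Sec. IV.

### B. Relaxation time

The rates (1) and (2) are symmetric, so the uniform distribution is reversible. We denote its average by $\langle\cdot\rangle$. The relaxation time is

$$
\tau(U)=\max_f\frac{\operatorname{Var}f}{\mathcal D(f)},\qquad 
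\mathcal D(f)=\rho^N\sum_e c_e(\nabla_ef)^2.\tag{3}
$$

Here $e$ runs over unordered pairs of configurations joined by a transition, $c_e$ is its rate, and $\nabla_ef$ is the change in $f$. Every normalized stationary autocorrelation is at most $e^{-t/\tau}$, and the slowest one equals it. We call $A(U)=\tau(0)/\tau(U)$ the acceleration. By Eq. (3), it is nondecreasing in $U$.

Without swaps,

$$
\tfrac12(1-\rho^2)(1+V^2)\le\tau(0)\le1+\zeta^2\max(V,W)^2.\tag{4}
$$

For the lower bound, take $f=n_1^{(k)}n_1^{(l)}$ with $k,l$ adjacent. For the upper bound, compare with independent atoms ($\Gamma=1$, $U=0$), whose form $\mathcal D_0$ satisfies $\operatorname{Var}f\le\mathcal D_0(f)$.

Below, $c$ and $C$ denote positive constants that depend only on $d$ and $\beta$. The symbol $\asymp$ means equality up to such constants.

## III. Impact of swaps on the relaxation time

### A. Scaling law and optimal acceleration

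Our main result is that, for all $N$, $p$, $U$, $R$ and $R_c$,

$$
\tau(U)\le C\left[1+R_c^{12}+R^{12}\left(\frac1{1+U}+\frac1{p^{12/d}}+\frac1N\right)\right],\tag{5}
$$

$$
\tau(U)\ge c\left[1+R_c^{12}+R^{12}\left(\frac{p^{-\nu}}{1+U}+\frac1{p^{12/d}}+\frac1N\right)\right],\tag{6}
$$

where $\nu=0$ for $d=1$ and $\nu=1$ for $d=2,3$. Equation (6) is proved in Appendix A, and Eq. (5) in Appendices B and C.

The two bounds match for every $U$ in a chain, and for $U\ge p^{12/d}$ in two and three dimensions. In these cases Eqs. (4)–(6) give

$$
\boxed{A(U)\asymp\min\left\{1+U,\;p^{12/d},\;N,\;1+\frac{R^{12}}{1+R_c^{12}}\right\}.}\tag{7}
$$

Each entry corresponds to a bottleneck:

- Two neighbors in the same level are separated by an off-resonant swap, which takes a time of order $R^{12}/U$.
- Level populations change only through the laser. Atoms in the same level are typically a distance $p^{1/d}$ apart, so this takes a time of order $R^{12}/p^{12/d}$.
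- If all atoms are in one level, no swap is possible for a time of order $R^{12}/N$.
- Swaps cannot remove the inter-level blockade or beat the single-atom timescale.

The content of Eq. (5) is that there is no slower bottleneck, although a large system contains arbitrarily large blockaded domains.

At fixed $p$, increasing $R$ and $U$ thus cannot increase the acceleration indefinitely. Adding components can, and $p$ plays the role that polydispersity has in a glass former.

### B. Limit of fast swaps

For $\tau_\infty=\lim_{U\to\infty}\tau(U)$ there are bounds with no unspecified constants. Let $\overline\Gamma_{\rm mix}$ be the mean of the rate (1) on $\mathbb Z^d$ when the other atoms are independent and uniform on $\{0,\dots,p\}$. Let $\overline\Gamma_{\rm full}$ be its mean when they are uniform on $\{1,\dots,p\}$. Appendix D shows that

$$
\frac{1-\rho}{\overline\Gamma_{\rm mix}}\le\liminf_{N\to\infty}\tau_\infty\le\limsup_{N\to\infty}\tau_\infty\le\frac1{\overline\Gamma_{\rm full}}.\tag{8}
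$$

If $R\to\infty$ at fixed $R_c$, and then $p\to\infty$, both sides have the same asymptotics. This fixes the prefactor:

$$
\tau_\infty\simeq\frac{d\,[\omega_d\,\mathsf G(1-d/6)]^{12/d}}{6\,\mathsf G(12/d)}\,\frac{R^{12}}{p^{12/d}}.\tag{9}
$$

Here $\omega_d$ is the volume of the unit ball and $\mathsf G$ is Euler's gamma function.

### C. The two-component chain

For $p=2$ and $d=1$, the case simulated in Ref. [9], Eqs. (4) and (8) imply (Appendix D)

$$
10^6<\sup_{R,R_c}\;\limsup_{N\to\infty}\;\sup_U A(U)<10^{11}.\tag{10}
$$

Swaps can therefore accelerate even the slowest mode of this chain by more than six orders of magnitude.

This requires large $U$. For $R>R_c$, $\beta\ge3$ and every $N$, Appendix A gives

$$
\tau(U)\ge\frac{(R^6-R_c^6)^2}{3+10U}.\tag{11}
$$

At $R=4$, $R_c=1$ and $U=1$, Eqs. (4) and (11) yield $A<54$. This does not conflict with a larger reduction of the persistence time. Every atom can change state once long before the number of blockaded pairs has relaxed.

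## IV. Irreversibility and entropy production

Reference [9] argued, for $p=2$, that the stationary entropy production $\Pi$ is bounded by

$$
\Pi_*=Np\rho\,\kappa\,\langle\log(1+\kappa/\Gamma)\rangle
$$

and approaches this value as $U\to\infty$. We examine this at weak decay and fixed $N$, using linear response [12].

The stationary distribution is $\rho^N[1+\kappa\psi+O(\kappa^2)]$, where

$$
-\mathcal L\psi=\phi:=\sum_k\big[(p+1)n_0^{(k)}-1\big]
$$

and $\mathcal L$ is the generator at $\kappa=0$. The remainder is uniform in $U$, because $\|\mathcal L^{-1}\|\le\tau(0)$ on functions of zero mean.

The net current along a de-excitation is $\rho^N\kappa(1+\Gamma\nabla\psi)+O(\kappa^2)$, where $\nabla\psi$ is the excited value minus the ground value. Its affinity is $\log(1+\kappa/\Gamma)$, whereas swaps have zero affinity. Summing current times affinity gives

$$
\Pi=\kappa^2\big[Np\rho\langle\Gamma^{-1}\rangle-B\big]+O(\kappa^3),\qquad 
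B=\langle\phi\psi\rangle=\max_f\{2\langle\phi f\rangle-\mathcal D(f)\}.
$$

The leading coefficient is thus nondecreasing in $U$. We have $\langle\phi^2\rangle=Np$ and $\mathcal D(\phi)=Np(p+1)\langle\Gamma\rangle$. Taking $f\propto\phi$ bounds $B$ from below, and $B\le\tau\langle\phi^2\rangle$ bounds it from above. Hence

$$
\frac1{\langle\Gamma\rangle\langle\Gamma^{-1}\rangle}\le1-\lim_{\kappa\to0}\frac{\Pi}{\Pi_*}\le\frac{(p+1)\,\tau(U)}{\langle\Gamma^{-1}\rangle}.\tag{12}
$$

At weak decay, $\Pi_*$ is a valid upper bound, but it is not reached even as $U\to\infty$. The relaxation time limits the deficit, so accelerating the dynamics forces $\Pi$ closer to $\Pi_*$.

## V. Outlook

The acceleration available from excitation swaps is set by the number of components, and its optimal order is $p^{12/d}$. Approaching it requires several Rydberg levels with weak inter-level interactions, together with fast exchange.

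Some questions remain open. In two and three dimensions, the $U$-dependent terms of Eqs. (5) and (6) differ by a factor $p$. The constants in these equations are not optimized, and Eqs. (8) and (11) are more informative at small $p$. Finally, our results concern the classical rate equation, and we have not controlled coherent corrections on the timescale $\tau$.

## Appendix A: Derivation of Eqs. (6) and (11)

It suffices to obtain each term of Eq. (6) from a test function in Eq. (3). Let $N_1$ be the number of atoms in level 1. The first four test functions are invariant under swaps.

We use the following estimate twice. Mark sites independently with probability $\theta$, and let $D$ be the distance from $k$ to the nearest other marked site. Then $\Pr(t<D<\infty)\le e^{-c\theta t^d}$ for $t\ge1$, and so

$$
\langle D^{12}\,\mathbf 1_{D<\infty}\rangle\le C\theta^{-12/d}.\tag{A1}
$$

**The term $1$.** The choice $f=N_1$ gives

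$$
\tau\ge(1-\rho)/\langle\Gamma\rangle\ge2/3.\tag{A2}
$$

**The term $V^2/N$.** The configuration with $N_1=N$ has escape rate at most $N/V^2$. Its indicator gives $\tau\ge V^2/(2N)$.

**The term $V^2p^{-12/d}$.** We may assume $N\ge p^{12/d}$, since otherwise the preceding term is larger. Take $f=N_1+\mathbf 1_{N_1=0}$. As $\operatorname{Var}N_1\ge1$ and an indicator has standard deviation at most $1/2$, we have $\operatorname{Var}f\ge N\rho(1-\rho)/4$. A transition $0\leftrightarrow1$ changes $f$ only if another atom is in level 1. Equation (A1) then gives $\mathcal D(f)\le CN\rho\,p^{12/d}/V^2$.

**The term $W^2$.** Let $f=N_1$ if at least two different Rydberg levels are present, and $f=0$ otherwise.

A transition $0\leftrightarrow1$ changes $f$, by one, only if another level is present. By Eq. (A1) with $\theta\ge1/3$, these transitions contribute at most $CN\rho/W^2$ to $\mathcal D(f)$. The remaining transitions change $f$ only if all other atoms are in $\{0,1\}$ and $N_1\ge1$. They contribute at most $CN^{15}(2\rho)^{N-1}/W^2\le C\rho/W^2$.

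For $N$ above an absolute constant, the estimate $\langle(f-N_1)^2\rangle\le N^2(2\rho)^N$ gives $\operatorname{Var}f\ge cN\rho$. For bounded $N$ the same conclusion follows from $\operatorname{Var}f\ge\Pr(f=0)\Pr(f\ge1)\ge(2/3)^N\rho/3$.

**The $U$-dependent term.** If $V\le2W$, the term $W^2$ dominates. It therefore suffices to take $V>W$ and prove the bound with $(V-W)^2$ in place of $V^2$.

For $d=1$, let $f$ count the adjacent pairs in the same Rydberg level. Then

$$
\operatorname{Var}f=Np\rho^2(1-p\rho^2+2\rho^2)\ge N\rho/2.
$$

A laser transition that changes $f$ has $h\ge V$. These transitions contribute at most $2Np\rho^2(1+\rho)/V^2$ to $\mathcal D(f)$.

In a swap, $\Delta/(V-W)$ differs from the integer $\nabla f$ by at most $2(\zeta-2)<0.07$. Consequently

$$
\Upsilon^{(kl)}(\nabla f)^2\le18.5\,U r_{kl}^{-2\beta}/(V-W)^2.
$$

The swap changes $f$ only if a neighbor of $k$ or $l$ is in one of the two exchanged levels, which has probability at most $8\rho$. Thus $\mathcal D(f)\le CN\rho(1+U)/(V-W)^2$, as required.

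For $p=2$ we have $\operatorname{Var}f=2N/9$, and a given pair can swap with probability $2/9$. Hence

$$
(V-W)^2\,\frac{\mathcal D(f)}{\operatorname{Var}f}\le\frac83+9.25\,U\sum_{j\ge1}j^{-2\beta},
$$

which proves Eq. (11).

For $d=2,3$, let $f$ be the total interaction energy. It changes by $h$ in a laser transition and by $\Delta$ in a swap, so $\mathcal D(f)\le CN(1+U)$. Choose $p-1$ orthonormal single-site functions $\varphi_i$ with zero mean and $\varphi_i(0)=0$. For adjacent sites, $\langle f\varphi_i(\sigma_k)\varphi_i(\sigma_l)\rangle=\rho(V-W)$. Bessel's inequality gives $\operatorname{Var}f\ge N(p-1)\rho^2(V-W)^2$. This completes the proof of Eq. (6).

## Appendix B: A weighted Poincaré inequality

Martinelli and Toninelli [11] use a martingale decomposition of the variance to insert constraints that depend only on sites not yet revealed. For translation-invariant constraints, their condition is that the failure probability times the size of the support be small. Our constraints fail with a fixed probability and have growing supports. We therefore follow their scheme but estimate the error with the Hoeffding–Efron–Stein decomposition [13].

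### 1. The inequality

Order the sites and fix a site $k$. Let $\mathbb E_m$ average over $\sigma_m$, and let $\mathbb E^+$ average over all sites later than $k$. Write $\|\cdot\|_+$ for the $L^2$ norm of $\mathbb E^+$, and set $\mathcal N=\sum_{m\text{ later}}(1-\mathbb E_m)$.

Choose a Rydberg level $s_0$, which may depend on the earlier sites. Put $q_a=3\rho^2$ for each pair $a=\{s,s'\}$ of distinct Rydberg levels, and $q_a=2\rho$ for $a=\{0,s_0\}$. Let $\nabla_a$ denote the difference between the two values of $\sigma_k$ in $a$. Every function $G(\sigma_k)$ satisfies

$$
\operatorname{Var}G\le\sum_aq_a(\nabla_aG)^2\le7\operatorname{Var}G.\tag{B1}
$$

To see this, write $\operatorname{Var}G$ as $\rho^2$ times the sum of squared differences over all pairs of states. The first inequality follows by splitting $G(s)-G(0)$ at $s_0$. The second follows from $\rho[G(s_0)-G(0)]^2\le2\operatorname{Var}G$.

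Suppose that weights $w_{k,a}$, independent of $\sigma_k$, satisfy

$$
\|(1+\mathcal N)(1-w_{k,a})\|_+\le1/7\tag{B2}
$$

for every configuration of the earlier sites. Then

$$
\operatorname{Var}f\le4\sum_k\Big\langle\sum_aq_a\big(\mathbb E^+[w_{k,a}\nabla_af]\big)^2\Big\rangle.\tag{B3}
$$

To prove this, call the sum on the right $Q(w)$. The martingale decomposition and Eq. (B1) give $\operatorname{Var}f\le Q(1)$. Since $\mathcal N$ is self-adjoint,

$$
|\mathbb E^+[(1-w_{k,a})\nabla_af]|\le\tfrac17\|\nabla_a(1+\mathcal N)^{-1}f\|_+.
$$

Expand $f=\sum_Sf_S$ orthogonally over sets $S$ of sites, where $\mathbb E_mf_S=0$ for $m\in S$ and $\mathbb E_mf_S=f_S$ otherwise. On $f_S$, the operator $\mathcal N$ counts the sites of $S$ later than $k$. As $k$ runs through $S$, this number takes each of the values $0,\dots,|S|-1$ once. By Eq. (B1),

$$
Q(1-w)\le\frac7{49}\sum_{S}\langle f_S^2\rangle\sum_{i=1}^{|S|}\frac1{i^2}\le\frac14\operatorname{Var}f.
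$$

The triangle inequality $\sqrt{Q(1)}\le\sqrt{Q(w)}+\sqrt{Q(1-w)}$ now yields Eq. (B3).

### 2. A criterion for the weights

Single out at most two later sites $u,y$. Suppose that $w=\vartheta\prod_i(1-\xi_i)$, where $\vartheta\in\{0,1\}$ depends only on $\sigma_u,\sigma_y$. Each $\xi_i\in[0,1]$ may depend on $\sigma_u,\sigma_y$ and on one or two other later sites, which we denote by $m\in i$. Then

$$
\|(1+\mathcal N)(1-w)\|_+\le5\sqrt{\mathbb E^+(1-w)}+\|Y\|_+,\qquad Y=\sum_i\sum_{m\in i}\mathbb E_m\xi_i.\tag{B4}
$$

For $m\ne u,y$, let $w^{(m)}$ be $w$ with the factors involving $m$ omitted. We have

$$
|(1-\mathbb E_m)w|\le(w^{(m)}-w)+\sum_{i\ni m}\mathbb E_m\xi_i.
$$

Regard the $\xi_i$ as success probabilities of independent coins. If $\vartheta=1$, then $w^{(m)}-w$ is the probability that some coin succeeds and that all successful coins involve $m$. This can hold for at most two sites at once, so $\sum_m(w^{(m)}-w)\le2(1-w)$.

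The identity and the two projections $1-\mathbb E_u$, $1-\mathbb E_y$ each contribute at most $\|1-w\|_+$. Since $\|1-w\|_+^2\le\mathbb E^+(1-w)$, Eq. (B4) follows.

## Appendix C: Derivation of Eq. (5)

We fix a small $\varepsilon>0$ and then a large $p_0$, both depending only on $d$. If $p<p_0$, $U<1$ or $V<\max(1,W)$, Eq. (5) follows from Eq. (4). We exclude these cases.

We bound each term of Eq. (B3) by moving the excitation at $k$ to a weakly blockaded site and de-exciting it there. The earlier sites are arbitrary throughout. In particular, they may all be in the same level as atom $k$.

### 1. Geometry

Choose an origin $o$ and order the sites by decreasing sup-norm distance from it. Let $J_*$ be the largest integer such that

$$
J_*^{d(6-d)/6}\le\varepsilon p,\qquad J_*^{6-d}\le V.\tag{C1}
$$

For $n=\|k-o\|_\infty$, set $J=\min(\lfloor n/2\rfloor,J_*)$. Choose $v\in\{\pm1\}^d$ pointing from $k$ toward $o$ in each coordinate, with $v_i=1$ where the coordinates agree. The *track* of $k$ is $x_j=k+jv$ for $0\le j\le J$, and its end is $y=x_J$.

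We have $\|x_j-o\|_\infty\le n-j$. Thus $x_j$ is later than $k$ for $j\ge1$, and its distance from every earlier site is at least $j$.

Assume for now that $J\ge1$, and put $\lambda=J^{d-6}$. The earlier sites contribute at most $C\lambda$ to any field $g_s^{(y)}$. Moreover $\lambda^{-d/6}\le\varepsilon p$, so

$$
\rho\sum_{m\ne y}\min(1,\lambda^{-1}r_{my}^{-6})\le C\varepsilon.\tag{C2}
$$

Fix a pair $\{s,s'\}$ of Rydberg levels. We define a width $b$, a site $u$ and a set of levels $\mathcal C$ in two cases.

- *Direct case* ($d=2,3$, or $d=1$ and $J\le\varepsilon p$). Set $b=\lceil J^{1/(7-d)}\rceil$, $u=y$ and $\mathcal C=\{s,s',\sigma_y\}$.
- *Relay case* ($d=1$ and $J>\varepsilon p$). Set $b=\lceil p^{2/3}\rceil$, $u=x_b$ and $\mathcal C=\{s,s',\sigma_u,\sigma_y\}\cup\{1,\dots,\lceil p^{1/20}\rceil\}$. Here $2b<\varepsilon p<J\le p^{6/5}$.

The *sleeve* of a segment of the track consists of the sites that are not earlier than $k$ and lie at distance less than $b$ from a site of the segment. The *stations* are $k$ and those sites in the sleeve of the whole track whose state belongs to $\mathcal C$.

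In the direct case, the sleeve has at most $CJ^{6/(7-d)}\le C\varepsilon p$ sites. For $d=2,3$ this follows from Eq. (C1), because $6/(7-d)\le d(6-d)/6$. That inequality fails for $d=1$, which is why the relay case is needed.

### 2. Weights

Let $\mathcal G$ be the event that $\sigma_u,\sigma_y\ne0$ and that the following condition holds. In the direct case, $k$ and $y$ are the only stations. In the relay case, any two stations are at least a distance $b$ apart. We set

$$
w=\mathbf 1_{\mathcal G}\exp\Big[-\frac1\lambda\sum_{m\text{ later},\ m\ne u,y}\frac{n_s^{(m)}+n_{s'}^{(m)}}{r_{my}^6}\Big].\tag{C3}
$$

This weight has the form required in Eq. (B4). By Eq. (C2), the exponential contributes at most $C\varepsilon$ to each of $\mathbb E^+(1-w)$ and $Y$. So does the condition on stations in the direct case. The condition $\sigma_u,\sigma_y\ne0$ fails with probability at most $2\rho$.

In the relay case, given $\sigma_u$ and $\sigma_y$, the other later sites of the sleeve are stations independently, with probability $\theta\le Cp^{-19/20}$. The separation condition fails with probability at most $C(b\theta+Jb\theta^2)$. It adds at most $Cb\theta(1+Z)$ to $Y$, where $Z$ is the number of these random stations and $\|Z\|_+\le1+CJ\theta$. Both contributions are $O(p^{-1/30})$. Hence Eq. (B2) holds for small $\varepsilon$ and large $p_0$.

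For the pair $\{0,s_0\}$, consider the earlier sites within distance $\lambda^{-1/6}$ of $k$. They contain at most $C\varepsilon p\le p/2$ levels. The more distant sites produce a total field at $k$ of at most $C\lambda^{1-d/6}\le C\lambda p$. We can therefore choose $s_0$ so that the earlier sites contribute at most $C\lambda$ to $g_{s_0}^{(k)}$.

For this pair we take $w=e^{-g^+/\lambda}$, where $g^+$ is the contribution of the later sites to $g_{s_0}^{(k)}$. Equation (B2) holds as before, and

$$
w^2/\Gamma\le C(1+W^2+V^2\lambda^2).\tag{C4}
$$

### 3. Paths

The states at the ends of a list of sites $z_0,\dots,z_i$ can be transposed by the *out-and-back sequence* of exchanges

$$
(z_0z_1),\dots,(z_{i-1}z_i),(z_{i-2}z_{i-1}),\dots,(z_0z_1).
$$

This sequence restores all the intermediate states.

On $\mathcal G$, we exchange two consecutive stations as follows. If their levels agree, we do nothing. Otherwise, their *route* is the list of sites of the connecting segment that hold a Rydberg level occurring exactly once in its sleeve. The sleeve contains no third station, so both ends belong to the route. We apply the out-and-back sequence along the route. Each step is an allowed swap, and the route as a set is unchanged by these swaps.

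Now start from a configuration $\sigma$ with $\sigma_k=s$.

- In the direct case, exchange $k$ and $y$, and then de-excite $y$.
- In the relay case, first exchange $k$ and $u$. Then transpose $u$ and $y$ by an out-and-back sequence of station exchanges, and de-excite $y$.
- If, in the relay case, two consecutive stations are more than $\varepsilon p$ apart, replace this path by a single de-excitation at $k$.

In every case the final configuration $\sigma^*$ is the same whether we start with $s$ or with $s'$ at $k$. The pairs of Rydberg levels therefore contribute to the $k$th summand of Eq. (B3) at most

$$
6\max_{s'}\Big\langle\mathbf 1_{\sigma_k\ne0,s'}\big(\mathbb E^+[w\,(f(\sigma)-f(\sigma^*))]\big)^2\Big\rangle.\tag{C5}
$$

### 4. Cost of the paths

Fix $s'$. We give each step a label $t$ that occurs at most once in any path. For a swap, the label records the two sites $x_j,x_{j+\ell}$, whether the swap belongs to the first exchange, and whether each out-and-back sequence in progress is going out or back. The two kinds of de-excitation have their own labels.

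Let $X_t$ bound $\mathbb E^+[\mathbf 1_{t\text{ occurs}}\,w^2/c_e]$, uniformly in $\sigma_k$ and the earlier sites. Let $M_t$ bound the number of initial configurations that use a given transition $e$ with label $t$. Let $\mathcal D_x$ be the part of $\mathcal D(f)$ due to transitions that change site $x$, and let $x(t)$ be the first site of the track changed by step $t$.

We apply the Cauchy–Schwarz inequality to $\mathbb E^+$, then the triangle inequality over labels, and then the Cauchy–Schwarz inequality over labels. This bounds the average in Eq. (C5) by

$$
\Big(\sum_t\alpha_t\sqrt{\mathcal D_{x(t)}}\Big)^2\le\Big(\sum_t\alpha_t\Big)\sum_t\alpha_t\mathcal D_{x(t)},\qquad\alpha_t=\sqrt{X_tM_t}.\tag{C6}
$$

It remains to estimate $\sum_t\alpha_t$.

**Swap rates.** Consider a swap between $x_j$ and $x_{j+\ell}$. Any other atom in either of the two levels is outside the sleeve. It is therefore at distance at least $\max\{1,\min(j,b)\}$ from each of $x_j,\dots,x_{j+\ell}$. Telescoping the differences in Eq. (2) along the track and summing $r^{-7}$ gives

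$$
|\Delta|\le CV\ell\,[1+\min(j,b)]^{d-7}.
$$

**Long jumps.** If this swap occurs, each of the $\ell-1$ skipped sites is, in $\sigma$, either in the ground state or in a level repeated within a fixed set of at most $C\varepsilon p$ sites. That set is the sleeve in the direct case, and the interval of radius $2\varepsilon p$ about $x_j$ in the relay case.

Condition on all other sites and reveal the skipped ones in turn. Flag a site if its state is $0$ or has already been seen in the set. Each site is flagged with conditional probability at most $\rho+C\varepsilon\le1/16$.

The unflagged sites have distinct levels, and each needs a flagged duplicate among the skipped sites. At least half of the skipped sites must therefore be flagged. This has probability at most $2^{\ell-1}16^{-(\ell-1)/2}=2^{1-\ell}$. We may thus take

$$
\sqrt{X_t}=CU^{-1/2}\,2^{-\ell/2}\ell^{\beta+1}\big\{1+V[1+\min(j,b)]^{d-7}\big\}.\tag{C7}
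$$

**First exchange.** The route can be read off from the current configuration, and the label specifies which swaps to undo. Allowing for the orientation of $e$, we take $M_t=2$. We have $J\le V$ and $Jb^{d-7}\le1$. Summing Eq. (C7) over $j$ and $\ell$ shows that these labels contribute at most $CV/\sqrt U$ to $\sum_t\alpha_t$.

**Later exchanges in the relay.** To recover $\sigma$, it suffices to specify the orientation of $e$, the two stations being exchanged, and the three levels $s,\sigma_u,\sigma_y$. The two stations determine the route, so the current exchange can be undone. The three levels determine $\mathcal C$ and hence all stations, so the preceding exchanges can be undone too.

Given $j$, there are at most $p^2$ choices for the two stations, and we take $M_t=2p^5$. Since $j\ge b$, these labels contribute at most

$$
CU^{-1/2}p^{5/2}J(1+Vb^{-6})\le CU^{-1/2}p^{3.7}(1+Vp^{-4})\le CV/\sqrt U.
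$$

The last inequality uses $V\ge J^5>(\varepsilon p)^5$.

**De-excitations.** Just before $y$ is de-excited, the configuration is a fixed permutation of $\sigma$, so $M_t=1$. The earlier sites, site $k$, and site $u$ if $u\ne y$, contribute at most $C\lambda$ to $g_s^{(y)}$. The remaining contribution is controlled by the exponential in Eq. (C3). Thus the right side of Eq. (C4) also serves as $X_t$.

The replacement path has $M_t=1$ as well. It is used only if $\lfloor\varepsilon p\rfloor$ consecutive sites of the track avoid the levels $1,\dots,\lceil p^{1/20}\rceil$. This has probability at most $Je^{-c\varepsilon p^{1/20}}\le p^{-12}\le\lambda^2$, so we may take $X_t=CV^2\lambda^2$.

### 5. Summation over sites

By Eq. (C4) and the Cauchy–Schwarz inequality, the pair $\{0,s_0\}$ contributes at most $C(1+W^2+V^2\lambda^2)\mathcal D_k$. Combining this with Eq. (C6), the $k$th summand of Eq. (B3) is at most

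$$
T_J\sum_{j=0}^J\pi_J(j)\,\mathcal D_{k+jv},\qquad T_J=C\Big[1+W^2+\frac{V^2}U+V^2(1+J)^{2d-12}\Big].
$$

Here $\pi_J$ is a probability vector that depends on $k$ and $o$ only through $J$. The same bound holds for $J=0$: take $w=1$ and use Eq. (B1) with $1/\Gamma\le CV^2$.

We now sum over $k$ and average over $o$. Both $J$ and $v$ depend only on $k-o$, and $\sum_x\mathcal D_x\le2\mathcal D(f)$. Therefore $\tau\le(8/N)\sum_kT_{J(k)}$.

At most $C(1+n)^{d-1}$ sites lie at distance $n$ from $o$, and $\sum_n(1+n)^{3d-13}$ converges for $d\le3$. Hence

$$
\frac1N\sum_k[1+J(k)]^{2d-12}\le\frac CN+(1+J_*)^{2d-12}\le\frac CN+(\varepsilon p)^{-12/d}+V^{-2},
$$

where the last step uses the maximality of $J_*$. This proves Eq. (5).

## Appendix D: Derivation of Eqs. (8)–(10)

### 1. Averaged rates

The lower bound in Eq. (8) is the limit of Eq. (A2). Averaged rates are familiar from particle systems with fast stirring [14]. For the upper bound we must also rule out slow modes supported on atypical populations.

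By compactness, $\tau_\infty$ is the maximum in Eq. (3) over swap-invariant functions. Let $f$ be a maximizer with $\langle f\rangle=0$ and $\langle f^2\rangle=1$. Since $\mathcal D(f)\le3/2$ and $\Gamma$ is bounded below, $\mathcal D_0(f)$ is bounded uniformly in $N$.

The change of $f$ in a transition at $k$ is invariant under permutations of the levels of the other excited atoms. In $\mathcal D(f)$ we may therefore replace $\Gamma$ by its average $\widetilde\Gamma$ over these permutations.

Fix $\eta>0$. For small $\delta$ and large $N$, we have $\widetilde\Gamma\ge\overline\Gamma_{\rm full}-\eta$ whenever all $p+1$ population fractions are within $2\delta$ of $\rho$. Indeed, the field can be truncated to a fixed ball with uniformly small error. The permuted levels in that ball are nearly independent and uniform, and exciting its ground-state atoms can only lower $\Gamma$.

Let $\chi$ be a function of the largest deviation of a population fraction from $\rho$. It equals $1$ up to $\delta$, equals $0$ beyond $2\delta$, and is linear in between. The event $\mathcal B=\{\chi<1\}$ has exponentially small probability in $N$.

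The logarithmic Sobolev inequality for product chains [15] states that $\langle f^2\log f^2\rangle\le C_p\mathcal D_0(f)$, with $C_p$ independent of $N$. The entropy inequality [16] then gives

$$
\langle f^2\mathbf 1_{\mathcal B}\rangle\le\frac{\log2+\langle f^2\log f^2\rangle}{\log[1/\Pr(\mathcal B)]}=O(1/N).
$$

Thus $\operatorname{Var}(\chi f)\to1$. A transition changes $\chi$ by at most $1/(\delta N)$, so

$$
\sqrt{\operatorname{Var}(\chi f)}\le\sqrt{\mathcal D_0(\chi f)}\le\sqrt{\frac{\mathcal D(f)}{\overline\Gamma_{\rm full}-\eta}}+O(N^{-1/2}).
$$

Letting $N\to\infty$ and then $\eta\to0$ proves Eq. (8).

### 2. Many components

Let $g$ be the field at the origin when the other sites of $\mathbb Z^d$ are occupied independently with probability $\theta$. By dominated convergence, $V^2\overline\Gamma\to\langle g^{-2}\rangle_\theta$ as $R\to\infty$, with $\theta=\rho$ for $\overline\Gamma_{\rm mix}$ and $\theta=1/p$ for $\overline\Gamma_{\rm full}$. We have

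$$
\langle g^{-2}\rangle_\theta=\int_0^\infty t\prod_{x\ne0}\big[1-\theta(1-e^{-t|x|^{-6}})\big]\,dt.
$$

Substitute $t=\theta^{-6/d}t'$. As $\theta\to0$, a Riemann sum shows that the product tends to $\exp[-\omega_d\mathsf G(1-d/6)\,t'^{d/6}]$. It is bounded by $C\exp(-ct'^{d/6})$, so we may integrate the limit. This gives Eq. (9).

### 3. Two components in one dimension

For $\theta=1/2$, the nearest occupied site is at distance $j$ with probability $3\cdot4^{-j}$. Given this event, the mean of $g$ is

$$
\tfrac43j^{-6}+\sum_{i>j}i^{-6}\le\tfrac43j^{-6}+\tfrac15(j+\tfrac12)^{-5}.
$$

By Jensen's inequality, the terms $j=5,\dots,11$ alone give

$$
\langle g^{-2}\rangle_{1/2}>(1.8+3.4+4.6+4.9+4.4+3.3+2.3)\times10^5>2.4\times10^6.
$$

Equation (4) gives $\tau(0)\ge4V^2/9$. Together with Eq. (8), this proves the lower bound in Eq. (10).

For the upper bound, note that $h\ge\max(V,W)\,g$, where $g\le\zeta$ is the field of one of the two levels. Equations (4) and (8) then bound the acceleration by

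$$
\tfrac32\zeta^2\langle g^{-2}\rangle_{1/3}\le\tfrac{15}8\zeta^2\sum_{j\ge1}j^{12}(4/9)^j.
$$

The summand is unimodal, so the sum is at most its integral plus its maximum. With $\gamma=\log(9/4)$, this is $12!/\gamma^{13}+[12/(e\gamma)]^{12}<9\times10^9$. Since $\zeta^2<4.15$, the acceleration is less than $10^{11}$.
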